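\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\def\CC{{\mathbb C}}
\def\DD{{\mathbb D}}
\def\QQ{{\mathbb Q}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\ee{{\mathbf e}}
\def\ch{{\rm ch}_\Gamma}
\def\mir{{\bf mir}}
\def\tf{\widetilde f}
\def\tU{\widetilde U}
\def\tpi{2\pi\sqrt{-1}}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Gamma integral structure for chain type polynomials]
{A short proof of the Otani--Takahashi theorem on the Gamma integral structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
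Otani and Takahashi showed that the mirror isomorphism matches the Gamma
integral structure of an invertible polynomial of chain type with the Milnor
lattice of its Berglund--H\"ubsch transpose. We give a short proof. After
taking the logarithm of every second coordinate, the transpose becomes a
Thom--Sebastiani sum of the functions $u^a+ue^w$ and $e^w$. Generators of the
Milnor lattice and their periods are then read off from a covering of a figure
eight and Euler's Beta integral.
\end{abstract}
\maketitle

\section{Introduction}

The exponential periods of an isolated hypersurface singularity come with a
lattice, spanned by the Lefschetz thimbles. Quantum cohomology has no such
cycles. As a substitute, Iritani \cite{I} and Katzarkov--Kontsevich--Pantev
\cite{KKP} proposed the image of the $K$-group under the Chern character
multiplied by the Gamma class. This lattice is called the \emph{Gamma integral
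structure}. It was carried over to Landau--Ginzburg orbifolds by
Chiodo--Iritani--Ruan \cite{CIR}, and mirror symmetry is expected to identify
it with a lattice of thimbles.

We are concerned with the Berglund--H\"ubsch mirror pair \cite{BH}
\[
f=z_1^{a_1}z_2+\dots+z_{n-1}^{a_{n-1}}z_n+z_n^{a_n},\qquad
\tf=x_1^{a_1}+x_1x_2^{a_2}+\dots+x_{n-1}x_n^{a_n},
\]
where $n\ge1$ and $a_i\ge2$. Put $d_i:=a_1\cdots a_i$ and
$\ee[s]:=e^{\tpi\,s}$, and let $G_f$ be the group of diagonal symmetries of
$f$. The state spaces $\Omega_{\tf}$ and $\Omega_{f,G_f}$ are $\QQ$-graded and
carry residue pairings. A \emph{mirror isomorphism} between them preserves both
structures. In suitable bases, the centered grading and the pairing are given
on both sides by the same matrices $\widetilde Q$ and $\eta$.

Aramaki--Takahashi \cite{AT} found a full exceptional collection of maximally
graded matrix factorizations of $f$. Let $\chi$ be its Euler matrix and
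$\mathbf S$ the matrix of the Serre functor. Otani--Takahashi \cite{OT}
attached to this collection a matrix $\ch$ of Chern characters multiplied by
the Gamma class, and obtained two theorems.

\begin{thm}[Theorem \ref{thm:A}]\label{intro:A}
The matrix $C:=(2\pi)^{-n/2}\ch$ satisfies
$C^{-1}\ee[\widetilde Q]\,C=\mathbf S$ and
$C^T\ee[\widetilde Q/2]\,\eta\,C=\chi$.
\end{thm}

The columns of $(\tpi)^{-n}\ch$ span the Gamma integral structure
$\Omega_{f,G_f;\ZZ}$. On the other side, exponential periods map
$H_n(\CC^n,\re\tf\gg0;\ZZ)$ onto a lattice
$\Omega_{\tf;\ZZ}\subset\Omega_{\tf}$. The main theorem compares the two.

\begin{thm}[Theorem \ref{thm:B}]\label{intro:B}
There is a mirror isomorphism which maps $\Omega_{\tf;\ZZ}$ onto
$\Omega_{f,G_f;\ZZ}$ and intertwines the actions of $\ZZ/d_n\ZZ$ generated by
$x_i\mapsto\ee[(-1)^{i-1}/d_i]x_i$ and by the grading shift $(\vec z_1)$.
\end{thm}

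The ADE cases are due to Milanov--Zha \cite{MZ}. In \cite[Section 5]{OT},
spheres in the Milnor fiber are glued from families of lower dimensional
spheres by induction on $n$, with separate constructions for $n=1$, $n=2$, odd
$n$ and even $n$. That these spheres generate the whole lattice follows from
\cite[Section 6]{OT}. There their Seifert matrix is shown to be $\chi$, using
Theorem \ref{intro:A}, a primitive form, the Stokes and central connection
matrices of the Frobenius manifold, and the Picard--Lefschetz formula.

Our proof needs neither the gluing nor any of this monodromy theory. Let
$U\subset\CC^n$ be the complement of the hyperplanes $x_n=0$, $x_{n-2}=0$, and
so on. We make three observations.
\begin{enumerate}
\item On the universal cover of $U$, the function $\tf$ is a sum of functions
$u^a+ue^w$ in separate variables, with one more summand $e^w$ if $n$ is odd.
\item The curve $u^a+ue^w=1$ is an infinite cyclic cover of
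$\CC\setminus\{0,1\}$. Its first homology is generated by the translates of one
loop, whose periods are Beta integrals.
\item Every class in $H_n(\CC^n,\re\tf\gg0;\ZZ)$ comes from the universal cover
of $U$, because the removed hyperplanes have no relative homology in degree
$n-2$.
\end{enumerate}
The topological tools are the K\"unneth formula, the Thom isomorphism, the
Cartan--Leray spectral sequence of a covering, and Milnor's bouquet theorem.

Several ingredients come from earlier work. The rescaling that separates the
first two variables from the rest is used in the inductive step of
\cite[Section 5]{OT}. What we add is to make it globally on a covering space,
where it determines the entire homology, together with (2) and (3). The
comparison with the hyperplane $x_n=0$ goes back to Orlik--Randell \cite{OR},
who proved that the Milnor lattice is a cyclic module; see also Varolgunes
\cite{V}. We do not use their results. Lemma \ref{lem:TS} is a form of the join
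theorem \cite{ST,O}. Our proof of Theorem \ref{intro:A} has the same two
ingredients as the one in \cite{OT}, the reflection formula and finite Fourier
inversion, and only dispenses with the induction and the case distinction. Our
mirror isomorphism differs from the one written in \cite{OT} by signs, which are
needed for Theorem \ref{intro:B} (Remark \ref{rem:sign}).

Section \ref{sec:prelim} fixes the bases and the mirror isomorphism, and Section
\ref{sec:main} gives the precise statements. The two theorems are proved in
Sections \ref{sec:A} and \ref{sec:B}. No result of \cite{OT} is assumed.

\section{Preliminaries}\label{sec:prelim}

Set $x_0:=1$, $d_0:=1$ and
\[
\mu:=\sum_{i=0}^n(-1)^{n-i}d_i,\qquad
P:=\{\,i\mid 1\le i\le n,\ i\equiv n \bmod 2\,\}.
\]
Wedge products and cross products over $P$ are taken in increasing order.

\subsection{State spaces}
For a weighted homogeneous polynomial $h$ on $\CC^m$ with an isolated critical
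point, let $\Omega_h:=\Omega^m(\CC^m)/dh\wedge\Omega^{m-1}(\CC^m)$. We grade it
so that $h$ has degree $1$, and equip it with the pairing
\[
J_h(\psi\,d\mathbf x,\psi'd\mathbf x):=
{\rm Res}\,[\,\psi\psi'\,d\mathbf x\,/\,\partial_1h,\dots,\partial_mh\,].
\]
For $m=0$ this means $\Omega_h=\CC$ and $J_h(1,1)=1$.

The group $G_f$ has order $d_n$. Write $f^g$ for the restriction of $f$ to the
fixed space of $g\in G_f$, and put
$\Omega_{f,G_f}:=\bigoplus_{g\in G_f}(\Omega_{f^g})^{G_f}$. Degrees in the
summand of $g=(\ee[\theta_1],\dots,\ee[\theta_n])$, $0\le\theta_l<1$, are raised
by $\sum_l\theta_l$. The form $J_{f,G_f}$ pairs the summands of $g$ and $g^{-1}$
by $d_n^{-1}J_{f^g}$. Both $\Omega_{\tf}$ and $\Omega_{f,G_f}$ have dimension
$\mu$ (see \cite{K,EGT}).

\subsection{The mirror isomorphism}
We write the recursive definitions of \cite{OT} in closed form. Let $I$ be the
set of pairs $\kappa=(r,b)$ with
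\[
0\le r\le n,\qquad r\equiv n \bmod 2,\qquad b\in\ZZ/d_r\ZZ,\qquad
a_r\nmid b\ \text{ if } r>0 .
\]
We call $r$ the \emph{level} of $\kappa$, and put $\kappa^*:=(r,-b)$ and
$t_\kappa:=\ee[(-1)^{n-1}b/d_r]$. The $t_\kappa$ of level $r>0$ are the roots of
$(1-t^{d_r})/(1-t^{d_{r-1}})$, and $t_\kappa=1$ in level $0$. So the $t_\kappa$
are distinct, and they are the $\mu$ roots of
\[
\varphi(t):=\prod_{i=0}^n(1-t^{d_i})^{(-1)^{n-i}}\in\ZZ[t].
\]
The leading and constant coefficients of $\varphi$ are $\pm1$.

To $\kappa=(r,b)$ we attach the vector
\[
(\omega_{\kappa,1},\dots,\omega_{\kappa,n}):=
(\omega_{\kappa,1},\dots,\omega_{\kappa,r},0,1,\dots,0,1),
\]
where $\omega_{\kappa,l}$ is the fractional part of $(-1)^{l-1}d_{l-1}b/d_r$ for
$l\le r$. We write $\omega_l$ when $\kappa$ is fixed. By definition,
\begin{equation}\label{eq:omega}
\omega_{\kappa^*,l}=1-\omega_{\kappa,l}\in(0,1)\quad(l\le r),\qquad
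\ee[\omega_{\kappa,l}]=t_\kappa^{(-1)^{n-l}d_{l-1}}\quad(l\le n).
\end{equation}
Define non-negative integers $k_1,\dots,k_n$ by
\begin{equation}\label{eq:k}
k_l+1=a_l\omega_l+\omega_{l+1},\qquad \omega_{n+1}:=0 .
\end{equation}
The element $g_\kappa:=(\ee[\omega_1],\dots,\ee[\omega_n])$ lies in $G_f$ and has
fixed space $\{z_1=\dots=z_r=0\}$. Put
\[
\zeta_\kappa:=x_1^{k_1}\cdots x_n^{k_n}\,dx_1\wedge\dots\wedge dx_n,\qquad
\xi_\kappa:=\bigwedge_{i\in P,\ i>r}d(z_{i-1}^{a_{i-1}})\wedge dz_i .
\]
We use the same letters for their classes in $\Omega_{\tf}$ and in the
$g_\kappa$-summand of $\Omega_{f,G_f}$. Both have degree $\sum_l\omega_l$. Let
$\widetilde Q$ be the diagonal matrix with entries
\[
\widetilde Q_\kappa:=\sum_{l=1}^n\Bigl(\omega_l-\frac12\Bigr)
=\sum_{l=1}^r\Bigl(\omega_l-\frac12\Bigr)=-\widetilde Q_{\kappa^*}.
\]
The map $\rho:x_l\mapsto\ee[(-1)^{l-1}/d_l]x_l$ preserves $\tf$. By \eqref{eq:k},
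the sum $\sum_l(-1)^{l-1}(k_l+1)/d_l$ telescopes to $\omega_1$, so that
\begin{equation}\label{eq:rho}
\rho^*\zeta_\kappa=t_\kappa^{(-1)^{n-1}}\zeta_\kappa .
\end{equation}

The following computation is part of the setting of \cite{OT}. We include a
proof for completeness.

\begin{prop}\label{prop:eta}
The Gram matrices of $\{\zeta_\kappa\}$ and $\{\xi_\kappa\}$ are both equal to
$\eta:=(\eta_\kappa\delta_{\kappa^*,\lambda})_{\kappa,\lambda\in I}$, where
\[
\eta_\kappa:=\frac1{d_n}\prod_{i\in P,\ i>r}(-a_{i-1})
=\frac1{d_r}\prod_{i\in P,\ i>r}\Bigl(-\frac1{a_i}\Bigr).
\]
\end{prop}

\begin{proof}
The entries with $\lambda\ne\kappa^*$ vanish. For $\zeta_\kappa$ this follows
from \eqref{eq:rho}, since $\rho$ preserves $J_{\tf}$. For $\xi_\kappa$ it holds
because $g_\lambda\neq g_\kappa^{-1}$.

Put $M_r:=\prod_{l=1}^r x_{l-1}x_l^{a_l-2}$. We have
$\partial_l\tf=a_lx_{l-1}x_l^{a_l-1}+x_{l+1}^{a_{l+1}}$, without the last term if
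$l=n$. Thus $(\partial_l\tf)_l$ is obtained from $(x_l)_l$ by a triangular matrix
of determinant $d_nM_n$. By the transformation law for residues
\cite[Chapter 5]{GH}, $M_n\,d\mathbf x$ has residue $1/d_n$. The product of the
monomials of $\zeta_\kappa$ and $\zeta_{\kappa^*}$ is
$M_r\prod_{i\in P,\,i>r}x_i^{2a_i-2}$, and
$x_i^{2a_i-2}\equiv-a_{i-1}M_i/M_{i-2}$ modulo $\partial_{i-1}\tf$. Hence
$J_{\tf}(\zeta_\kappa,\zeta_{\kappa^*})=\eta_\kappa$.

Read backwards, $f^{g_\kappa}$ is a polynomial of the form $\tf$ with exponents
$a_n,\dots,a_{r+1}$, and $\xi_\kappa$ is $\pm\prod_{i\in P,\,i>r}a_{i-1}$ times
its form $\zeta$ of level $0$. So the formula just proved gives
$J_{f,G_f}(\xi_\kappa,\xi_{\kappa^*})
=d_n^{-1}\prod_{i\in P,\,i>r}a_{i-1}^2(-1/a_{i-1})=\eta_\kappa$.
\end{proof}

Since $|I|=\mu$, both families are bases, and
\[
\mir:\Omega_{\tf}\longrightarrow\Omega_{f,G_f},\qquad
\zeta_\kappa\mapsto\xi_\kappa ,
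\]
is an isomorphism preserving gradings and pairings.

\section{Main results}\label{sec:main}

Let $K_0$ be the Grothendieck group of the homotopy category of maximally graded
matrix factorizations of $f$. Here the grading group is generated by the degrees
$\vec z_1,\dots,\vec z_n$ of the variables, subject only to the homogeneity of
$f$. For $j\in\ZZ$, let $E_j$ be the stabilization of
$\CC[z_1,\dots,z_n]/(z_i\mid i\in P)$ shifted by $(-1)^n(j-1)\vec z_1$. The shift
by $(-1)^n\vec z_1$ induces an automorphism $\sigma$ of $K_0$ with
$\sigma[E_j]=[E_{j+1}]$. The formulation of both theorems rests on the following
result, which is all we need to know about the category.

\begin{prop}[{\cite[Theorem 1.3 and Section 3]{AT}}]\label{prop:AT}
The objects $E_1,\dots,E_\mu$ form a full exceptional collection, so their
classes are a basis of $K_0$. The entry $\chi_{ij}=\chi(E_i,E_j)$ of its Euler
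matrix is the coefficient of $t^{j-i}$ in the power series $1/\varphi(t)$. The
Serre functor acts on $K_0$ as $(-1)^n\sigma^{-\mu}$.
\end{prop}

By Serre duality, the matrix of this action is $\mathbf S=\chi^{-1}\chi^T$.

\begin{defn}[\cite{OT}]
For $\kappa\in I$ of level $r$, put
\[
c_\kappa:=(\tpi)^{\frac{n-r}2}\prod_{l=1}^r\Gamma(1-\omega_{\kappa,l})
\prod_{i\in P,\ i\le r}\bigl(1-\ee[\omega_{\kappa,i}]\bigr).
\]
We denote by $\ch$ both the matrix
$(c_\kappa t_\kappa^{j-1})_{\kappa\in I,\,1\le j\le\mu}$ and the homomorphism
\[
\ch:K_0\longrightarrow\Omega_{f,G_f},\qquad
[E_j]\mapsto\sum_{\kappa\in I}c_\kappa t_\kappa^{j-1}\xi_\kappa
\quad(1\le j\le\mu).
\]
\end{defn}

The matrix $\ch$ is invertible, since $c_\kappa\ne0$ and the $t_\kappa$ are
distinct.

\begin{thm}\label{thm:A}
For $C:=(2\pi)^{-n/2}\ch$ we have
\[
C^{-1}\ee[\widetilde Q]\,C=\mathbf S,\qquad
C^T\ee[\widetilde Q/2]\,\eta\,C=\chi .
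\]
\end{thm}

\begin{defn}[\cite{OT}]
The \emph{Gamma integral structure} is
$\Omega_{f,G_f;\ZZ}:=(\tpi)^{-n}\ch(K_0)$. The lattice $\Omega_{\tf;\ZZ}$ is the
image of $H_n(\CC^n,\re\tf\gg0;\ZZ)$ under
\[
\DD(\gamma):=\frac1{(\tpi)^n}\sum_{\kappa\in I}\frac1{\eta_\kappa}
\Bigl(\int_\gamma e^{-\tf}\zeta_{\kappa^*}\Bigr)\zeta_\kappa .
\]
The generator of $\ZZ/d_n\ZZ$ acts on the first lattice through the shift
$(\vec z_1)$, and on the second through $\gamma\mapsto\rho_*\gamma$.
\end{defn}

\begin{thm}\label{thm:B}
The map $\mir$ restricts to a $\ZZ/d_n\ZZ$-equivariant isomorphism
$\Omega_{\tf;\ZZ}\cong\Omega_{f,G_f;\ZZ}$.
\end{thm}

\section{Proof of Theorem \ref{thm:A}}\label{sec:A}

The polynomial
\[
p(t):=\frac{1-t^{d_n}}{\varphi(t)}=\prod_{l=1}^n(1-t^{d_{l-1}})^{(-1)^{n-l}}
\]
has degree $d_n-\mu$ and vanishes at all $d_n$-th roots of unity other than the
$t_\kappa$. Let $\kappa$ have level $r$. The factors with $l>r$ combine into the
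polynomials $(1-t^{d_{i-1}})/(1-t^{d_{i-2}})$ for $i\in P$, $i>r$, which take the
value $a_{i-1}$ at $t_\kappa$. The reflection formula reads
$\Gamma(\omega)\Gamma(1-\omega)\,\ee[\frac12(\omega-\frac12)]
=2\pi/(1-\ee[-\omega])$. Together with \eqref{eq:omega} it gives
\[
\frac{c_\kappa c_{\kappa^*}}{(2\pi)^n}\,\ee[\widetilde Q_\kappa/2]\,\eta_\kappa
=(-1)^{\frac{n-r}2}\eta_\kappa\,
\frac{\prod_{l\le r,\ l\in P}(1-\ee[\omega_l])}
{\prod_{l\le r,\ l\notin P}(1-\ee[-\omega_l])}
=\frac{p(t_\kappa)}{d_n}.
\]
Hence the $(i,j)$-entry of $C^T\ee[\widetilde Q/2]\,\eta\,C$ is
\[
\frac1{d_n}\sum_{\kappa\in I}p(t_\kappa)\,t_\kappa^{i-j}
=\frac1{d_n}\sum_{t^{d_n}=1}p(t)\,t^{i-j}.
\]
This is the sum of the coefficients of $t^m$ in $p$ over all
$m\equiv j-i \bmod d_n$. Since $|j-i|<\mu$ and $\deg p=d_n-\mu$, only $m=j-i$ can
contribute. Since $p\equiv1/\varphi \bmod t^{d_n}$, the entry is $\chi_{ij}$.
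This proves the second equality. As $\eta$ is symmetric and anticommutes with
$\widetilde Q$, the first one follows:
\[
\mathbf S=\chi^{-1}\chi^T
=C^{-1}\eta^{-1}\ee[-\widetilde Q/2]\,\eta\,\ee[\widetilde Q/2]\,C
=C^{-1}\ee[\widetilde Q]\,C .
\]
This completes the proof. \qed

\medskip
Define an automorphism $\Theta$ of $\Omega_{f,G_f}$ by
$\Theta\xi_\kappa:=t_\kappa\xi_\kappa$.

\begin{cor}\label{cor:shift}
We have $\ch\circ\sigma=\Theta\circ\ch$.
\end{cor}

\begin{proof}
By definition $\ch[E_j]=\Theta^{j-1}\ch[E_1]$ for $1\le j\le\mu$, and we need the
same for $j=\mu+1$. By \eqref{eq:omega},
$\ee[\widetilde Q]=(-1)^n\Theta^{d_n-\mu}=(-1)^n\Theta^{-\mu}$. So Theorem
\ref{thm:A} and Proposition \ref{prop:AT} give
$\ch\circ\sigma^\mu=\Theta^\mu\circ\ch$. Apply this to $[E_1]$.
\end{proof}

\section{Proof of Theorem \ref{thm:B}}\label{sec:B}

All homology groups have integer coefficients. For a complex valued function $W$
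on a space $Y$, put $Y^+:=\{\re W>0\}$ and $H_*(Y,W):=H_*(Y,Y^+)$.

\subsection{Homogeneous functions}
We need two familiar facts about weighted homogeneous polynomials for a slightly
larger class of functions. Call a holomorphic function $W$ on $X=\CC^m$
\emph{homogeneous} if $X$ is given a holomorphic action $(\phi_s)_{s\in\CC}$ of
the additive group with $W\circ\phi_s=e^sW$. For $\tf$ the action is
$x_l\mapsto e^{q_ls}x_l$, where $q_0=0$ and $q_{l-1}+a_lq_l=1$. The action
identifies $X^+$ with the product of $W^{-1}(1)$ and a half-plane, so
\[
H_p(X,\re W\gg0)\cong H_p(X,W)\overset{\partial}{\cong}
\widetilde H_{p-1}(W^{-1}(1)).
\]

Let $\alpha$ be a holomorphic $m$-form of \emph{weight} $q>0$, meaning that
$\phi_s^*\alpha=e^{qs}\alpha$. If a smooth chain $c$ represents
$\gamma\in H_m(X,W)$, the period of $\alpha$ over $\gamma$ is
\begin{equation}\label{eq:period}
\int_\gamma e^{-W}\alpha:=\lim_{s\to+\infty}\int_{\phi_s(c)}e^{-W}\alpha
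=\Gamma(q)\int_{\partial\gamma}\frac{\alpha}{dW}.
\end{equation}
Indeed, the integral under the limit equals $e^{qs}\int_c\exp(-e^sW)\alpha$. It
vanishes if $c$ is a boundary and tends to $0$ if $c$ lies in $X^+$, so we may
assume $\partial c\subset W^{-1}(1)$. By Stokes' formula its derivative in $s$ is
then $e^{qs}\exp(-e^s)\int_{\partial c}\alpha/dW$. Since it tends to $0$ as
$s\to-\infty$, integration over $s\in\RR$ gives \eqref{eq:period}. For $\tf$ this
is the usual integral over the thimble swept out by $\partial\gamma$.

\begin{lem}\label{lem:TS}
Let $W_1,\dots,W_l$ be homogeneous functions on $X_1,\dots,X_l$ such that the
groups $H_*(X_i,W_i)$ are free. Consider $W=\sum W_i$ on $X=\prod X_i$ with the
product action. Then the cross product induces an isomorphism
$\bigotimes_iH_*(X_i,W_i)\cong H_*(X,W)$. For classes $\gamma_i$ of degree
$\dim_\CC X_i$ and forms $\alpha_i$ of positive weight,
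\[
\int_{\gamma_1\times\dots\times\gamma_l}e^{-W}\alpha_1\wedge\dots\wedge\alpha_l
=\prod_i\int_{\gamma_i}e^{-W_i}\alpha_i .
\]
\end{lem}

\begin{proof}
Put $A_i:=\re W_i$ and $V:=\{\max_iA_i>0\}\supset X^+$. The K\"unneth formula
identifies the tensor product with $H_*(X,V)$. For $s\ge0$, let $h_s$ act on each
factor $X_i$ by $x\mapsto\phi_{sA_i(x)}(x)$. It replaces $A_i$ by $A_ie^{sA_i}$,
which is non-decreasing in $s$ and tends to $+\infty$ if $A_i>0$. So the homotopy
$h_s$ preserves $V$ and $X^+$, and moves every compact subset of $V$ into $X^+$.
Hence $H_*(V,X^+)=0$ and $H_*(X,V)\cong H_*(X,W)$.

If $c_i$ represents $\gamma_i$, then so does $h_s(c_i)$, and for large $s$ the
chain $\prod_i h_s(c_i)$ has its boundary in $X^+$. Use this chain in
\eqref{eq:period} and apply Fubini's theorem before taking the limit.
\end{proof}

\subsection{Two building blocks}
Consider the following homogeneous functions, each with a symmetry $\tau$ and a
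family of forms $\alpha$.
\begin{enumerate}
\item[(I)] On $X=\CC$, let $W=e^w$, $\phi_s(w)=w+s$ and $\tau(w)=w+\tpi$. The
form $\alpha=e^{\nu w}dw$ has weight $\nu$.
\item[(II)] On $X=\CC^2$, let $W=u^a+ue^w$ with an integer $a\ge2$, and
\[
\phi_s(u,w)=(e^{s/a}u,\ w+s-s/a),\qquad
\tau(u,w)=(\ee[1/a]u,\ w-\tpi/a).
\]
For an integer $k\ge0$ and real numbers $\nu,\beta$ with $k+1=a\nu+\beta$, the
form $\alpha=u^ke^{\beta w}du\wedge dw$ has weight $\nu+\beta$.
\end{enumerate}
In both cases $\tau$ preserves $W$, commutes with $\phi_s$, and satisfies
$\tau^*\alpha=\ee[\nu]\alpha$.

\begin{lem}\label{lem:block}
In both cases $H_*(X,W)$ is concentrated in degree $\dim_\CC X$, and has a basis
$\{\tau^j_*\gamma\}_{j\in\ZZ}$ for a class $\gamma$ such that
\[
\int_\gamma e^{-W}\alpha=
\begin{cases}
(1-\ee[-\nu])\,\Gamma(\nu)&\text{in case {\rm(I)}, if }\nu>0,\\
\frac1a(1-\ee[-\beta])\,\Gamma(\nu)\Gamma(\beta)
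&\text{in case {\rm(II)}, if }\nu,\beta>0,\\
-\tpi&\text{in case {\rm(II)}, if }(\nu,\beta)=(0,1).
\end{cases}
\]
\end{lem}

\begin{proof}
In case (I) we have $W^{-1}(1)=\tpi\,\ZZ$. Take $\partial\gamma=[0]-[-\tpi]$ and
use \eqref{eq:period}.

In case (II), put $y:=ue^w$. The curve $W^{-1}(1)$ is parametrized by all the
branches of
\[
u=(1-y)^{1/a},\qquad w=\log y-\tfrac1a\log(1-y),\qquad y\in\CC\setminus\{0,1\}.
\]
It is therefore a regular covering of $\CC\setminus\{0,1\}$ with group
$\langle\tau\rangle\cong\ZZ$. A positive turn around $1$ acts as $\tau$, and a
positive turn around $0$ acts as $\tau^{-a}$. Retract the base onto the figure
eight $\{|y|=\frac12\}\cup\{|y-1|=\frac12\}$. The curve then retracts onto a
graph with vertex set $\ZZ$ and edges $j\to j+1$ and $j\to j-a$, where the vertex
$0$ is the real point over $y=\frac12$. The edges $j\to j+1$ form a spanning
tree. So the graph is connected, and the translates of the loop
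\[
\delta:\ 0\to1\to\dots\to a\to0
\]
are a basis of its first homology. Take $\partial\gamma=\delta$.

On the curve we have $\alpha/dW=\frac1a\,y^{\beta-1}(1-y)^{\nu-1}dy$. Up to
homotopy, $\delta$ runs from near $y=0$ to near $y=1$ on the principal branch,
turns $a$ times around $1$, runs back, and turns once around $0$. On the way back
the integrand is multiplied by $\ee[a\nu]=\ee[-\beta]$. If $\nu,\beta>0$, the
contributions of the turns tend to $0$ with their radii, and
\[
\int_\delta\frac\alpha{dW}=\frac{1-\ee[-\beta]}a\cdot
\frac{\Gamma(\nu)\Gamma(\beta)}{\Gamma(\nu+\beta)} .
\]
If $(\nu,\beta)=(0,1)$, the integral is $\frac1a\int_\delta dy/(1-y)=-\tpi$. Now
apply \eqref{eq:period} with $q=\nu+\beta$.
\end{proof}

\subsection{Splitting the chain}
Let $U:=\{x\in\CC^n\mid x_i\ne0\text{ for all }i\in P\}$. Its universal cover
$\tU\cong\CC^n$ has coordinates $v_i=\log x_i$ for $i\in P$ and $x_l$ for
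$l\notin P$. Let $\Pi:\tU\to\CC^n$ be the natural map, and put $v_0:=0$. We make
the triangular change of coordinates
\[
u_i:=x_{i-1}\exp\Bigl(\frac{v_{i-2}}{a_{i-1}}\Bigr),\qquad
w_i:=a_iv_i-\frac{v_{i-2}}{a_{i-1}}\qquad(i\in P,\ i\ge2),
\]
together with $w_1:=a_1v_1$ if $n$ is odd. For $\kappa\in I$ and $i\in P$, put
\begin{align*}
W_i&:=u_i^{a_{i-1}}+u_ie^{w_i},&
\alpha_i&:=u_i^{k_{i-1}}e^{\omega_iw_i}du_i\wedge dw_i&&\text{if }i\ge2,\\
W_1&:=e^{w_1},&\alpha_1&:=e^{\omega_1w_1}dw_1&&\text{if }i=1.
\end{align*}
By \eqref{eq:k}, the first line is a block (II) with
$(a,\nu,\beta)=(a_{i-1},\omega_{i-1},\omega_i)$. The second is a block (I) with
$\nu=\omega_1$.

\begin{lem}\label{lem:split}
The map $\Pi$ intertwines the product of the actions $\phi_s$ of the blocks with
the action for $\tf$, and
\[
\tf\circ\Pi=\sum_{i\in P}W_i,\qquad
\Pi^*\zeta_\kappa=\bigwedge_{i\in P}\frac{\alpha_i}{a_i}.
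\]
\end{lem}

\begin{proof}
The action for $\tf$ lifts to $\tU$ by $v_i\mapsto v_i+q_is$. Since
$q_{l-1}+a_lq_l=1$, the lift multiplies $u_i$ by $e^{s/a_{i-1}}$ and adds
$s-s/a_{i-1}$ to $w_i$ for $i\ge2$, and it adds $s$ to $w_1$. The first formula
holds because $u_i^{a_{i-1}}=x_{i-2}x_{i-1}^{a_{i-1}}$,
$u_ie^{w_i}=x_{i-1}x_i^{a_i}$ and $e^{w_1}=x_1^{a_1}$.

For the second, we have $\alpha_1/a_1=\exp(a_1\omega_1v_1)\,dv_1$. For $i\ge2$,
\eqref{eq:k} gives
\[
\frac{\alpha_i}{a_i}\equiv x_{i-1}^{k_{i-1}}
\exp(\omega_{i-1}v_{i-2}+a_i\omega_iv_i)\,dx_{i-1}\wedge dv_i
\pmod{dv_{i-2}} .
\]
The omitted terms are killed by the preceding factors of the wedge product. In
this product the coefficient of $v_i$ in the exponent is
$a_i\omega_i+\omega_{i+1}=k_i+1$, and $e^{(k_i+1)v_i}dv_i=x_i^{k_i}dx_i$.
\end{proof}

Let $\tau_i$ and $\gamma_i$ be the symmetry and the class belonging to $W_i$. By
the three lemmas, $H_*(\tU,\tf\circ\Pi)$ is concentrated in degree $n$, where it
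has the basis of cross products
\[
\gamma_{\mathbf j}:=\prod_{i\in P}(\tau_i^{j_i})_*\gamma_i,\qquad
\mathbf j=(j_i)\in\ZZ^P .
\]

\begin{lem}\label{lem:onto}
The map $\Pi_*:H_n(\tU,\tf\circ\Pi)\to H_n(\CC^n,\tf)$ is surjective.
\end{lem}

\begin{proof}
In the Cartan--Leray spectral sequence \cite[Chapter VII]{Br}
\[
H_p\bigl(\ZZ^P,H_q(\tU,\tf\circ\Pi)\bigr)\Longrightarrow H_{p+q}(U,\tf)
\]
only the row $q=n$ is non-zero. So $H_n(U,\tf)$ is the group of coinvariants of
$H_n(\tU,\tf\circ\Pi)$, and it remains to show that
$H_n(U,\tf)\to H_n(\CC^n,\tf)$ is onto.

We remove the hyperplanes one at a time. For $i\in P$, let
\[
Y:=\{x\in\CC^n\mid x_j\neq0\text{ for all }j\in P,\ j>i\},\qquad
D:=Y\cap\{x_i=0\}.
\]
The Thom isomorphisms for $D\subset Y$ and $D^+\subset Y^+$ give
$H_n(Y,(Y\setminus D)\cup Y^+)\cong H_{n-2}(D,\tf)$, and hence an exact sequence
\[
H_n(Y\setminus D,\tf)\longrightarrow H_n(Y,\tf)\longrightarrow H_{n-2}(D,\tf).
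\]
It suffices to see that the last group vanishes. This is clear if $n=1$.

If $i=n\ge2$, then $\tf|_D$ is the chain polynomial in $x_1,\dots,x_{n-1}$, which
is weighted homogeneous with an isolated critical point. By Milnor's theorem
\cite{M}, its fiber over $1$ has the homotopy type of a bouquet of
$(n-2)$-spheres. So $\widetilde H_{n-3}$ of this fiber, which is
$H_{n-2}(D,\tf)$, vanishes.

If $i<n$, then the variable $x_{i+1}$ ranges over all of $\CC$ on $D$. It occurs
in $\tf|_D$ only in the term $x_{i+1}x_{i+2}^{a_{i+2}}$, and $x_{i+2}\ne0$. So
$\tf$ can replace $x_{i+1}$ as a coordinate on $D$. Then $D=D'\times\CC$ and
$D^+$ is the product of $D'$ and a half-plane, so $H_*(D,\tf)=0$.
\end{proof}

\subsection{End of the proof}
Let $\kappa$ have level $r$. By Lemmas \ref{lem:TS} and \ref{lem:split}, the
period of $\zeta_\kappa$ over $\Pi_*\gamma_{\mathbf 0}$ is the product of the
periods of the forms $\alpha_i/a_i$. The blocks with $i\le r$ fall under the
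first two cases of Lemma \ref{lem:block}, and those with $i>r$ under the third.
Hence
\[
\int_{\Pi_*\gamma_{\mathbf 0}}e^{-\tf}\zeta_\kappa
=\frac1{d_r}\prod_{l=1}^r\Gamma(\omega_l)
\prod_{i\in P,\ i\le r}\bigl(1-\ee[-\omega_i]\bigr)
\prod_{i\in P,\ i>r}\frac{-\tpi}{a_i}
=\eta_\kappa\,c_{\kappa^*}.
\]
By \eqref{eq:omega}, applying $\tau_i$ multiplies this period by
$\ee[\omega_{i-1}]=t_{\kappa^*}^{\,d_{i-2}}$ if $i\ge2$, and by
$\ee[\omega_1]=t_{\kappa^*}^{-1}$ if $i=1$. With the convention $d_{-1}:=-1$, we
obtain
\[
\mir\bigl(\DD(\Pi_*\gamma_{\mathbf j})\bigr)
=\frac1{(\tpi)^n}\,\Theta^{N}\ch[E_1],\qquad
N=\sum_{i\in P}d_{i-2}\,j_i .
\]
The first coefficient in this sum is $\pm1$, so $N$ takes every integer value. By
Lemma \ref{lem:onto}, $\mir(\Omega_{\tf;\ZZ})$ is therefore spanned by the
vectors $(\tpi)^{-n}\Theta^N\ch[E_1]$ with $N\in\ZZ$. Since $\varphi(\Theta)=0$
and the extreme coefficients of $\varphi$ are $\pm1$, those with $0\le N<\mu$
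have the same span. They are the vectors $(\tpi)^{-n}\ch[E_j]$, $1\le j\le\mu$.
Thus $\mir(\Omega_{\tf;\ZZ})=\Omega_{f,G_f;\ZZ}$.

Finally, \eqref{eq:rho} applied to $\zeta_{\kappa^*}$ gives
$\mir\circ\DD\circ\rho_*=\Theta^{(-1)^n}\circ\mir\circ\DD$. The shift
$(\vec z_1)$ induces $\sigma^{(-1)^n}$ on $K_0$, so by Corollary \ref{cor:shift}
it also acts on $\Omega_{f,G_f;\ZZ}$ as $\Theta^{(-1)^n}$. This proves Theorem
\ref{thm:B}. \qed

\begin{rem}\label{rem:sign}
The basis of $\Omega_{\tf}$ written in \cite{OT} is
$(-1)^{(n-r)/2}\zeta_\kappa$. These signs do not affect $\eta$, $\widetilde Q$,
$\ch$ or $\DD$, but they change $\mir$, and in general they must be omitted. For
$n=2$ they reverse the coordinate of level $0$. If this preserves the lattice,
then there is $h\in\ZZ[t]$ with $h(1)=-1$ such that $(1-t^{d_2})/(1-t^{d_1})$
divides $h-1$. Setting $t=1$ gives $a_2=2$. The discrepancy comes from the case
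$n=2$ of \cite[Section 5]{OT}, where $-\tpi/a_2$ is given as the period of
$-x_2^{a_2-1}dx_1\wedge dx_2$. By the computation above, it is the period of
$x_2^{a_2-1}dx_1\wedge dx_2$. The statement of \cite[Theorem 1.2]{OT}, which
allows the mirror isomorphism to be chosen, is not affected.
\end{rem}

\begin{thebibliography}{KKP}

\bibitem[AT]{AT} D.~Aramaki and A.~Takahashi,
\emph{Maximally-graded matrix factorizations for an invertible polynomial of
chain type}, Adv. Math. \textbf{373} (2020), 107320; arXiv:1903.02732.

\bibitem[BH]{BH} P.~Berglund and T.~H\"ubsch,
\emph{A generalized construction of mirror manifolds},
Nuclear Phys. B \textbf{393} (1993), 377--391.

\bibitem[Br]{Br} K.~S.~Brown, \emph{Cohomology of groups},
Graduate Texts in Mathematics 87, Springer, 1982.

\bibitem[CIR]{CIR} A.~Chiodo, H.~Iritani and Y.~Ruan,
\emph{Landau--Ginzburg/Calabi--Yau correspondence, global mirror symmetry and
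Orlov equivalence}, Publ. Math. IH\'ES \textbf{119} (2014), 127--216.

\bibitem[EGT]{EGT} W.~Ebeling, S.~M.~Gusein-Zade and A.~Takahashi,
\emph{Orbifold E-functions of dual invertible polynomials},
J. Geom. Phys. \textbf{106} (2016), 184--191.

\bibitem[GH]{GH} P.~Griffiths and J.~Harris,
\emph{Principles of algebraic geometry}, Wiley, 1978.

\bibitem[I]{I} H.~Iritani,
\emph{An integral structure in quantum cohomology and mirror symmetry for toric
orbifolds}, Adv. Math. \textbf{222} (2009), 1016--1079.

\bibitem[KKP]{KKP} L.~Katzarkov, M.~Kontsevich and T.~Pantev,
\emph{Hodge theoretic aspects of mirror symmetry},
Proc. Sympos. Pure Math. \textbf{78} (2008), 87--174.

\bibitem[K]{K} M.~Kreuzer, \emph{The mirror map for invertible LG models},
Phys. Lett. B \textbf{328} (1994), 312--318.

\bibitem[MZ]{MZ} T.~Milanov and C.~Zha,
\emph{Integral structure for simple singularities},
SIGMA \textbf{16} (2020), 081.

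\bibitem[M]{M} J.~Milnor, \emph{Singular points of complex hypersurfaces},
Annals of Mathematics Studies 61, Princeton University Press, 1968.

\bibitem[O]{O} M.~Oka,
\emph{On the homotopy types of hypersurfaces defined by weighted homogeneous
polynomials}, Topology \textbf{12} (1973), 19--32.

\bibitem[OR]{OR} P.~Orlik and R.~Randell,
\emph{The monodromy of weighted homogeneous singularities},
Invent. Math. \textbf{39} (1977), 199--211.

\bibitem[OT]{OT} T.~Otani and A.~Takahashi,
\emph{Gamma integral structure for an invertible polynomial of chain type},
arXiv:2101.11373. All references are to the arXiv text.

\bibitem[ST]{ST} M.~Sebastiani and R.~Thom,
\emph{Un r\'esultat sur la monodromie},
Invent. Math. \textbf{13} (1971), 90--96.

\bibitem[V]{V} U.~Varolgunes,
\emph{Seifert form of chain type invertible singularities}, arXiv:2002.10684.

\end{thebibliography}
\end{document}
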